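\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\om}{\Omega}
\newcommand{\gm}{\Gamma}
\newcommand{\ah}{\hat a}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\trc}{trc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Cellwise stable decompositions]
{Cellwise stable decompositions and optimal preconditioners for
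Maxwell's equations with arbitrary coefficient jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose finite element de Rham complexes with partial boundary
conditions in a way that commutes with the exterior derivative and is
stable in $L^2$ on each subdomain separately. This yields a
preconditioner for $\curl\alpha\curl+\beta$ whose condition number is
bounded independently of the mesh size, the boundary conditions, and the
values of both coefficients on the subdomains. It has linear cost, apart
from a coarse problem with a bounded number of unknowns per subdomain.
Unstructured tetrahedral meshes are covered, as are anisotropically
graded hexahedral elements of arbitrary degree.
\end{abstract}

\maketitle

\section{Introduction}

Eddy current models and implicit time stepping for Maxwell's equations
lead to the form
\begin{equation}\label{eq:maxwell}
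 \int_\om \alpha\,\curl u\cdot\curl v+\beta\,u\cdot v
\end{equation}
on a space of edge elements whose tangential traces vanish on a part
$\gm$ of the boundary. In a device made of air, copper and iron, the
coefficients $\alpha$ and $\beta$ jump by many orders of magnitude, and
not in the same direction. One wants a preconditioner of linear cost whose
quality depends neither on these jumps, nor on $\gm$, nor on the mesh size.

For constant coefficients, optimal preconditioners are
known~\cite{AFW,Hiptmair,HX,PZ}. Their analysis rests on Helmholtz or
regular decompositions. Gopalakrishnan and Qiu~\cite{GQ} obtained regular
decompositions with partial boundary conditions by enlarging the domain
near $\gm$, and noted the consequence for overlapping Schwarz methods. A
partial boundary condition is an extreme case of a coefficient jump, and
general jumps have proved harder to treat. The bounds for substructuring
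methods~\cite{DW,Toselli} and for the Hiptmair--Xu preconditioner~\cite{Hu}
contain powers of $\log(H/h)$, where $H$ and $h$ are the subdomain and mesh
sizes, and they involve the relative size or the distribution of the two
coefficients. The spectral method of~\cite{BDNT} admits general
coefficients, but its coarse space contains the discrete gradients.
Algebraic multilevel iteration on uniformly refined meshes is insensitive
to jumps for scalar problems~\cite{AV}, and for planar $H(\curl)$ and for
$H(\dive)$ on structured grids~\cite{Tomar}. To our knowledge, no optimal
preconditioner for~\eqref{eq:maxwell} in three dimensions has been proved
to be uniform in both coefficients.

We construct one. The coefficients may take arbitrary positive values on
the cells of a shape regular partition, and $\gm$ may be any union of
faces of that partition. There is no monotonicity condition, no relation
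between $\alpha$ and $\beta$, and no condition on the topology of $\om$ or
$\gm$. Neither the condition number nor the size of the coarse problem
contains a logarithm. For tensor product elements the bound is also
independent of the polynomial degree and of the aspect ratios of the
elements. The same holds for $H^1$ and $H(\dive)$ and, with a somewhat
larger coarse space, for differential forms in any dimension.

Regular decompositions cannot give this result, as a simple example will
show. We use instead a decomposition that commutes with the exterior
derivative and is stable in $L^2$ on {\em each cell separately}. Such a
decomposition is stable for all coefficients at once. The difficulty is
that it must respect traces, while traces are not bounded in $L^2$. We
overcome this by keeping, at every tangential scale, a full geometric
boundary layer in the normal directions. Several known ideas enter the
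construction: cellwise estimates~\cite{AV}, tensor product
prewavelets~\cite{GO}, differentiation of wavelet bases~\cite{Lemarie},
coarse grids refined near cross points~\cite{SVZ}, low-order models of
spectral elements~\cite{BCCD,Canuto,PKD}, and coarse spaces built from
local problems~\cite{GenEO}. A commuting $L^2$-stable decomposition that
averages over neighboring cells is given by the bubble transform~\cite{FW}.

The next section contains our assumptions and the two decomposition
results, Theorems~\ref{thm:decomp} and~\ref{thm:vertex}. The
preconditioners are derived from them in Section~\ref{sec:appl}. The two
theorems are proved in Section~\ref{sec:proof}.

\section{A cellwise stable decomposition}\label{sec:decomp}

We use the language of differential forms in $\RRR^n$, $n\ge2$. When $n=3$,
the derivative $d$ acts on forms of degree $k=0,1,2$ as $\grad$, $\curl$,
$\dive$, respectively.

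\subsection{Geometrical assumptions}

\begin{definition}[Cubical partition]
A {\em cubical partition} of a bounded open set $\om\subset\RRR^n$ is a
finite family $\QQ$ of {\em cells} $Q=F_Q([0,1]^n)$ with union $\bar\om$,
where each $F_Q$ is a smooth diffeomorphism. The {\em faces} of $Q$ are the
images of the faces of the cube, of all dimensions $0,\dots,n$. Two
distinct cells $Q,Q'$ must either be disjoint or meet in a common face, on
whose preimage $F_{Q'}^{-1}\circ F_Q$ is an isometry.
\end{definition}

\begin{definition}[Grid]
Let $M$ be a partition of $[0,1]$ into at least two intervals and let
$p\ge1$. We write $M_p$ for the grid obtained by placing the $p+1$
Legendre--Gauss--Lobatto nodes in each interval of $M$, and $N$ for its
number of intervals. Let $L$ be the least integer such that $2^{-L}$ does
not exceed the length of the first interval of $M_p$.
\end{definition}

\begin{assumption}\label{asm}
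There are numbers $\sigma,\rho\ge1$ with the following properties. With
$H_Q=\diam Q$, we have $|DF_Q|\le\sigma H_Q$ and
$|DF_Q^{-1}|\le\sigma/H_Q$. No vertex belongs to more than $\sigma$ cells.
The grid $M$ is symmetric about $1/2$, and the ratio of the lengths of
adjacent intervals is at most $\rho$. The set $\gm$ is an arbitrary union
of faces of dimension less than $n$.
\end{assumption}

Each cell will be meshed by the $n$-fold product of $M$. Uniform,
algebraically graded and geometrically graded grids are all admitted, so
the elements can be arbitrarily thin. The set $\om$ need not be Lipschitz.

\subsection{The spaces}

By a {\em complex on $[0,1]$} we mean a pair of spaces
$E^0\subset H^1(0,1)$ and $E^1\subset L^2(0,1)\,dx$ with $dE^0\subset E^1$.
The tensor product of $n$ such complexes is a complex of forms on the
cube. Its elements have a trace $\trc_g$ on every face $g$: on the facet
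$x_i=c$ one discards the components containing $dx_i$ and evaluates the
others. We identify a form $v$ on $\om$ with the family of its pullbacks
$v_Q$ to the cube. It is {\em conforming} if the traces from neighboring
cells agree on their common face. We write $(\cdot,\cdot)_Q$ and
$\|\cdot\|_Q$ for the $L^2$ inner product and norm of the pullbacks.

Let $C^0$ consist of the continuous piecewise polynomials of degree at most
$p$ on $M$, and let $C^1=dC^0$. The finite element space is
\[
 V^k=\{\text{conforming $k$-forms $v$}:\ v_Q\in C^{\otimes n}
 \text{ for all }Q,\ \ \trc_g v=0\text{ for all }g\subset\gm\}.
\]
For $n=3$ and $k=0,1,2$ these are the hexahedral Lagrange, N\'ed\'elec and
Raviart--Thomas spaces. Let $\Pi:H^1(0,1)\to C^0$ be interpolation at the
nodes of $M_p$, and set $\Pi\,dv=d\,\Pi v$. The tensor power of $\Pi$ is
also denoted by $\Pi$. It commutes with $d$, with traces, and with the
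symmetries of the cube.

Two further ingredients are needed on $[0,1]$. The {\em layer complex} $Y$
is given by the space $Y^0$ of continuous piecewise linear functions with
nodes
\[
 0,\ 2^{-L},\ 2^{-L+1},\ \dots,\ \tfrac12,\ \dots,\ 1-2^{-L+1},\ 1-2^{-L},\ 1,
\]
and by $Y^1=dY^0$. Next, let $\psi$ be the continuous piecewise linear
function on $\RRR$ with integer nodes that takes the values $1,-6,10,-6,1$
at $-2,\dots,2$ and vanishes at the other integers. For $j\ge1$ and odd $i$
with $0<i<2^j$, the {\em prewavelet} of level $j$ is
\[
 \psi_{j,i}(x)=\sum_{l\in\mathbb Z}
 \bigl[\psi(2^j(x-2l)-i)-\psi(2^j(-x-2l)-i)\bigr],\qquad 0\le x\le 1 .
\]
It lies in $H^1_0(0,1)$ and is supported in
$J_{j,i}=2^{-j}[i-3,i+3]$. We call it {\em resolved} if $J_{j,i}$ meets a
closed interval of $M_p$ of length at most $2^{-j}$. Let
$(\psi_\lambda)_{\lambda\in\Lambda}$ be the family of all resolved
prewavelets together with the piecewise linear hat functions of the
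interior nodes of $M_p$. The reflection $x\mapsto1-x$ permutes this family.
Let $E_\lambda$ be the complex spanned by $\psi_\lambda$ and
$d\psi_\lambda$.

\begin{definition}[The subspaces]
Let $X_0^k$ be the space of conforming $k$-forms $v$ that have zero trace
on $\gm$ and satisfy $v_Q\in Y^{\otimes n}$ for all $Q$. For a face $f$ of
dimension $m\ge1$ and $\lambda\in\Lambda^m$, let $X^k_{f,\lambda}$ be the
space of conforming $k$-forms $v$ that have zero trace on $\gm$ and on
every face not containing $f$, and satisfy
\[
 v_Q\in E_{\lambda_1}\otimes\dots\otimes E_{\lambda_m}\otimes
 Y^{\otimes(n-m)}\qquad\text{for all }Q\supset f .
\]
The first $m$ factors act in the directions along $f$, in coordinates
fixed once for $f$. We let $\iota$ range over $0$ and all pairs
$(f,\lambda)$.
\end{definition}

Note that $dX_\iota^k\subset X_\iota^{k+1}$ and $\Pi X_\iota^k\subset V^k$.

\begin{theorem}[Cellwise stable decomposition]\label{thm:decomp}
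Under Assumption~\ref{asm}, there are linear maps
$T_\iota:V^k\to X^k_\iota$, $0\le k\le n$, that commute with $d$ and satisfy
\begin{equation}\label{eq:analysis}
 u=\Pi\sum_\iota T_\iota u,\qquad
 \sum_\iota\|T_\iota u\|_Q^2\le c\,\|u\|_Q^2
\end{equation}
for all $u\in V^k$ and every cell $Q$. Conversely, for any
$v_\iota\in X_\iota^k$ and every cell $Q$,
\begin{equation}\label{eq:synthesis}
 \Bigl\|\Pi\sum_\iota v_\iota\Bigr\|_Q^2\le c\sum_\iota\|v_\iota\|_Q^2 .
\end{equation}
The constant $c$ depends only on $n$ and $\rho$.
\end{theorem}

Only $X_0^k$ is not locally supported. It has about $(2L)^n$ unknowns per
cell. The next theorem localizes it, up to a bounded number of unknowns per
cell. For a vertex $z$, let $X_z^k$ consist of the forms in $X_0^k$ with
zero trace on every face not containing $z$.

\begin{theorem}[Localization of the layers]\label{thm:vertex}
Let $n\le3$ and $0\le k\le n$. There are linear maps
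$\Theta_z:X_0^k\to X_z^k$ with $\sum_z\Theta_z=\id$, such that
$(\Theta_zv)_Q$ depends only on $v_Q$, and there is a subspace $\ZZ$ of
codimension at most $c$ in the $k$-forms of $Y^{\otimes n}$, such that
\begin{equation}\label{eq:vertex}
 \|\Theta_zv\|_Q\le c\,\|v\|_Q,\qquad
 \|d\Theta_zv\|_Q\le c\,\|dv\|_Q\qquad\text{whenever }v_Q\in\ZZ .
\end{equation}
Here $c$ is an absolute constant.
\end{theorem}

Both proofs are constructive. They are postponed to Section~\ref{sec:proof}.

\section{Applications}\label{sec:appl}

Let $\alpha$ and $\beta$ take arbitrary values $\alpha_Q,\beta_Q>0$ on the
cells, and set
\[
 a(u,v)=\int_\om\alpha\,du\cdot dv+\beta\,u\cdot v .
\]
In this section, the constants implied by $\lesssim$, $\simeq$ and
$O(\cdot)$ depend only on $n$, $\sigma$ and $\rho$, unless stated
otherwise. By a change of variables, $a(u,u)\simeq\ah(u,u)$, where
\[
 \ah(u,v)=\sum_Q\alpha_QH_Q^{n-2k-2}(du,dv)_Q+\beta_QH_Q^{n-2k}(u,v)_Q .
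\]
For a space $X$, we denote by $A_X$ and $\hat A_X$ the operators from $X$ to
its dual defined by $a$ and $\ah$. We will use the following standard
result.

\begin{lemma}[Fictitious space lemma, see~\cite{Nep,Xu}]\label{lem:fict}
Let $V$ and $X_1,\dots,X_r$ be finite dimensional spaces with inner
products $a$ and $b_1,\dots,b_r$, let $A,B_1,\dots,B_r$ be the associated
operators, and let $R_i:X_i\to V$ be linear. Suppose that $u=\sum R_ix_i$
always implies $a(u,u)\le c_1\sum b_i(x_i,x_i)$, and that every $u\in V$
has such a representation with $\sum b_i(x_i,x_i)\le c_0\,a(u,u)$. Then the
spectrum of $\sum R_iB_i^{-1}R_i^TA$ lies in $[1/c_0,c_1]$.
\end{lemma}

\subsection{A preconditioner for tensor product elements}

Fix $k$. We first define a coarse space $X_c$. If $n\ge4$, let $X_c=X_0^k$.
If $n\le3$, consider for each vertex $z$ the restrictions of the forms in
$X^k_0$ to the cells containing $z$. Equip them with the inner product
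$\ah_z$ given by the corresponding terms of $\ah$. Let $\ZZ_z$ be the
subspace of those restrictions $v$ for which all $v_Q$ lie in $\ZZ$, and
let $\ZZ_z^\perp$ be its $\ah_z$-orthogonal complement. Then put
\[
 X_c=\sum_z\Theta_z\ZZ_z^\perp\subset X_0^k .
\]
This space is spanned by $O(1)$ locally supported forms per vertex. The
preconditioner is
\begin{equation}\label{eq:B}
 B=\sum_X\Pi\,\hat A_X^{-1}\,\Pi^T ,
\end{equation}
where $X$ runs through $X_c$, all $X^k_{f,\lambda}$ and, if $n\le3$, all
$X^k_z$. In counting operations, we use as degrees of freedom of $V^k$ the
integrals over the $k$-dimensional faces of the grid $M_p^n$.

\begin{theorem}\label{thm:precond}
Under Assumption~\ref{asm}, the following statements hold.
\begin{enumerate}
\item The condition number of $BA_{V^k}$ is $O(1)$. In particular, the bound
is independent of $\alpha$, $\beta$, $\gm$, $N$, $p$ and the number of
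cells.
\item We have $\dim X_c\lesssim\#\QQ$ if $n\le3$, and
$\dim X_c\lesssim L^n\,\#\QQ$ in general.
\item If $L^2\le\gamma N$, then, after a set-up phase, one application of
$B$ costs $O(\dim V^k)$ operations and one solve in $X_c$. If
$L^3\le\gamma N$, then the set-up also costs $O(\dim V^k)$ operations, not
counting the factorization of the coarse matrix. These two bounds also
depend on $\gamma$.
\end{enumerate}
\end{theorem}

For uniform or algebraically graded grids and all $p$, we have
$L=O(\log N)$, so both conditions in (3) hold. The first of them also holds
for geometric grids when $p$ is proportional to the number of layers.

\begin{proof}
Apply~\eqref{eq:analysis} to $u$ and to $du$, multiply by the weights in
$\ah$, and sum over the cells. Since $T_\iota$ commutes with $d$, this gives
\begin{equation}\label{eq:lower}
 \sum_\iota\ah(T_\iota u,T_\iota u)\lesssim\ah(u,u).
\end{equation}
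In the same way, \eqref{eq:synthesis} applied to $v_\iota$ and to $dv_\iota$
gives
\begin{equation}\label{eq:upper}
 \ah\Bigl(\Pi\sum_\iota v_\iota,\Pi\sum_\iota v_\iota\Bigr)
 \lesssim\sum_\iota\ah(v_\iota,v_\iota).
\end{equation}
For $n\ge4$, item (1) now follows from Lemma~\ref{lem:fict}.

For $n\le3$, we must also split $v=T_0u$. W rite its restriction to the
cells around $z$ as $v_z+y_z$, with $v_z\in\ZZ_z$ and
$y_z\in\ZZ_z^\perp$. Then
\[
 v=v_c+\sum_z\Theta_zv_z,\qquad v_c=\sum_z\Theta_zy_z\in X_c .
\]
By~\eqref{eq:vertex} and orthogonality,
$\ah(\Theta_zv_z,\Theta_zv_z)\lesssim\ah_z(v_z,v_z)\le\ah_z(v,v)$. Each cell
has $2^n$ vertices, so the sum of these terms is $\lesssim\ah(v,v)$. For
the same reason, $v_c=v-\sum_z\Theta_zv_z$ satisfies
$\ah(v_c,v_c)\lesssim\ah(v,v)$. Also, \eqref{eq:upper} remains true if $v_0$
is replaced by a sum of elements of $X_c$ and the $X_z^k$, since at most
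$2^n+1$ of them are nonzero on a cell. This proves~(1). Item (2) follows
from the definition of $X_c$.

For (3), observe that $\dim V^k\simeq N^n\#\QQ$. By Lemma~\ref{lem:resolved}
below, $\#\Lambda\lesssim N$, and the map from the coefficients of
$\sum c_\lambda\psi_\lambda$ to its values at the nodes of $M_p$ costs
$O(N)$ operations. Taking differences gives the corresponding map for
$1$-forms. The maps from $Y$ to $C$ have the same cost, and so do all the
transposes. Applying these maps one direction at a time, we perform all
the transfers $\Pi$ and $\Pi^T$ in $O(N^n)$ operations per cell. A face of
dimension $m\ge1$ carries $O(N^m)$ spaces $X^k_{f,\lambda}$, each of dimension
$O(L^{n-m})$. A vertex carries one space $X^k_z$ of dimension $O(L^n)$. With
dense linear algebra, the local solves therefore cost
$O(\sum_{m=0}^nN^mL^{2(n-m)})$ per cell. Their set-up, including the
construction of $\Theta_z$ and $\ZZ_z^\perp$, costs
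$O(\sum_{m=0}^nN^mL^{3(n-m)})$.
\end{proof}

\subsection{Unstructured simplicial meshes}

Let $\TT_H$ be a conforming simplicial mesh of $\om$. Now let $\alpha$ and
$\beta$ be constant on its simplices, and let $\gm$ be any union of its
faces of dimension less than $n$. Let $\TT_h$ be a conforming refinement
of $\TT_H$. We assume that both meshes are shape regular, and that for
some integer $N\ge2$,
\begin{equation}\label{eq:quasi}
 \diam\tau\simeq h_T:=N^{-1}\diam T\qquad
 \text{for all }\tau\in\TT_h\text{ and }T\in\TT_H\text{ with }\tau\subset T.
\end{equation}
No hierarchy of meshes between $\TT_H$ and $\TT_h$ is needed. From here to
the end of \S\,\ref{ssec:schwarz}, constants depend only on $n$, on shape
regularity, and on the constants in~\eqref{eq:quasi}. Let $W^k$ be the space
of Whitney $k$-forms on $\TT_h$ with zero trace on $\gm$. For $n=3$ and
$k=1$, this is the lowest order N\'ed\'elec space. Let $\phi_s$ denote the
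Whitney form of an oriented simplex $s$, normalized by $\int_s\phi_s=1$.

We subdivide each $T\in\TT_H$ into $n+1$ cells, one for each vertex $z$, on
which the barycentric coordinate of $z$ is the largest. This cell is the
image of the cube under
\[
 y\mapsto\frac{z+\sum_wy_w\,w}{1+\sum_wy_w},
\]
where $w$ runs through the other vertices of $T$. The coordinate $y_w$ is
the ratio of the barycentric coordinates of $w$ and $z$. Hence the charts
agree on common faces, and we obtain a cubical partition. Every face of
$\TT_H$ is a union of its faces. Take $p=1$ and the uniform grid $M$ with
$N$ intervals, so that Assumption~\ref{asm} holds. Let $V^k$ and $B$ be as
above. The charts are projective, so the grid boxes are mapped to convex
polytopes.

Let $P:V^k\to W^k$ and $P':W^k\to V^k$ be the canonical interpolants,
defined by integration over the $k$-dimensional faces of the target mesh.
These integrals make sense because both spaces consist of piecewise smooth
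forms with matching traces. By Stokes' theorem, $P$ and $P'$ commute with
$d$. On each face of $\TT_H$, the trace of the interpolant depends only on
the trace of the given form. Finally, the two meshes have comparable size
on each $T$, so inverse estimates give
\begin{equation}\label{eq:P}
 \|Pv\|_{L^2(T)}\lesssim\|v\|_{L^2(T)},\qquad
 \|P'u\|_{L^2(T)}\lesssim\|u\|_{L^2(T)} .
\end{equation}
We add the smoother of Hiptmair~\cite{Hiptmair} and define
\begin{equation}\label{eq:Bh}
 B_h=PBP^T+\sum_{\dim s=k}\frac{\phi_s\,\phi_s^T}{a(\phi_s,\phi_s)}
 +\sum_{\dim s=k-1}\frac{d\phi_s\,(d\phi_s)^T}{a(d\phi_s,d\phi_s)} ,
\end{equation}
where $s$ runs through the simplices of $\TT_h$ not contained in $\gm$.

\begin{theorem}\label{thm:simplex}
The condition number of $B_hA_{W^k}$ is $O(1)$, independently of $\alpha$,
$\beta$, $\gm$, $N$ and $\#\TT_H$. One application of $B_h$ costs
$O(\dim W^k)$ operations and one solve in $X_c$. If $n\le3$, then
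$\dim X_c\lesssim\#\TT_H$.
\end{theorem}

\begin{proof}
We first construct maps $G:W^k\to W^{k-1}$ such that
\begin{equation}\label{eq:G}
 \id-PP'=dG+Gd,\qquad \|Gu\|_{L^2(T)}\lesssim h_T\|u\|_{L^2(T)} .
\end{equation}
We use the method of acyclic carriers and ignore the boundary condition for
the moment. For a simplex $s$ of $\TT_h$, let $f(s)$ be the smallest face of
$\TT_H$ containing $s$, and pick $T\supset f(s)$. Call a real simplicial
chain {\em close to $s$} if it lies in $f(s)$, within distance $O(h_T)$ of
$s$, and has coefficients $O(1)$. Define a chain map $\Phi$ by
$\int_{\Phi s}u=\int_sPP'u$. By the properties of $P$ and $P'$, the chain
$\Phi s$ is close to $s$. If $s$ is a vertex, the coefficients of $\Phi s$
sum to one.

For a polyhedral chain $\xi$, put $[\xi]=\sum_s(\int_\xi\phi_s)\,s$. This
operation commutes with $\partial$ and fixes simplicial chains. It also
preserves the property of lying in a face of $\TT_H$. By induction on
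$\dim s$, we define chains $Ds$ close to $s$ with
$\partial Ds+D\partial s=s-\Phi s$. By the induction hypothesis,
$\zeta=s-\Phi s-D\partial s$ is a cycle close to $s$. (When $s$ is a vertex,
its coefficients sum to zero.) Let $\xi$ be the cone over $\zeta$ with apex
in $s$. It lies in the convex set $f(s)$, has boundary $\zeta$, and has
mass $O(h_T^{\dim s+1})$. Since $|\phi_{s'}|\lesssim h_T^{-\dim s'}$ on $T$,
the chain $Ds=[\xi]$ is as required. Now set $\int_sGu=\int_{Ds}u$. The
identity in~\eqref{eq:G} follows from Stokes' theorem and the estimate from
scaling. If $s\subset\gm$, then $Ds$ lies in $\gm$. Hence $G$ preserves the
boundary condition.

Given $u\in W^k$, we write $u=P(P'u)+Gdu+dGu$. By~\eqref{eq:P}, applied to
forms and to their derivatives, $P$ and $P'$ are bounded in the norm of $a$.
Expand $Gdu=\sum b_s\phi_s$ and $Gu=\sum e_s\phi_s$. Inverse estimates
and~\eqref{eq:G} give
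\begin{align*}
 \sum_sb_s^2\,a(\phi_s,\phi_s)
 &\lesssim\sum_T(\alpha_T+\beta_Th_T^2)\|du\|_{L^2(T)}^2\lesssim a(u,u),\\
 \sum_se_s^2\,a(d\phi_s,d\phi_s)
 &\lesssim\sum_T\beta_T\|u\|_{L^2(T)}^2\le a(u,u).
\end{align*}
Splitting $P'u$ as in the proof of Theorem~\ref{thm:precond}, we get the
constant $c_0$ of Lemma~\ref{lem:fict}. The constant $c_1$ is furnished
by~\eqref{eq:upper}, the boundedness of $P$, and the finite overlap of the
supports of the $\phi_s$. The remaining claims follow from
Theorem~\ref{thm:precond}, since $L=O(\log N)$ and $P$ is sparse.
\end{proof}

\subsection{Overlapping Schwarz methods}\label{ssec:schwarz}

We return to the application proposed in~\cite{GQ}. In the setting of
Theorem~\ref{thm:simplex}, let $W_z$, for a vertex $z$ of $\TT_H$, consist of
the forms in $W^k$ with zero trace on all faces of $\TT_H$ not containing
$z$. These forms are supported in the patch of $z$.

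\begin{theorem}
Let $n\le3$. The two-level additive Schwarz method with the local spaces
$W_z$ and the coarse space $P\Pi X_c$, of dimension $O(\#\TT_H)$, has
condition number $O(1)$, independently of $\alpha$, $\beta$, $\gm$ and $N$.
\end{theorem}

\begin{proof}
The upper bound follows from finite overlap. For the lower bound, take the
splitting of $u$ in the previous proof. Each vertex $y$ of the cubical
partition is the barycenter of a face of $\TT_H$. Let $z$ be a vertex of
that face. A face of $\TT_H$ that does not contain $z$ does not contain
$y$. Hence $P\Pi$ maps $X^k_y$, and every $X^k_{f,\lambda}$ with $y\in f$,
into $W_z$. Likewise, $\phi_s$ and $d\phi_s$ have zero trace on the faces not
containing $z$ when $z$ is a vertex of $f(s)$. Thus each local term of the
splitting can be assigned to one $W_z$. By the upper bound in the previous
proof, the energy of each group is at most a constant times the sum of the
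energies of its terms.
\end{proof}

\subsection{Comparison with regular decompositions}

The following example shows that the splitting $u=\grad\varphi+\zeta$ with
$\zeta\in H^1$, used in~\cite{GQ,HX,PZ}, is not stable uniformly in the
coefficients, even across one flat interface.

\begin{proposition}
Let $\om=(0,1)^2\times(-1,1)$ and $0<\varepsilon<1$. Let
$(\alpha,\beta)=(1,\varepsilon)$ for $x_3<0$ and
$(\alpha,\beta)=(\varepsilon^2,1)$ for $x_3>0$. Suppose every
$u\in H(\curl,\om)$ can be written as $\grad\varphi+\zeta$, with $\varphi$
and $\zeta$ in $H^1$ and
\[
 \int_\om\alpha|\grad\zeta|^2+\beta|\grad\varphi|^2\le c_*\,a(u,u).
\]
Then $c_*\ge c/\varepsilon$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
Take $u=\eta(x_3)\grad(x_1^2)$, where
$\eta(t)=\min\{1,\max\{0,1-t/\varepsilon\}\}$. Then
$a(u,u)=O(\varepsilon)$. Put $\delta^2=c_*\varepsilon$. On the upper cube,
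$\varphi$ is within $O(\delta)$ of a constant in $H^1$. On the lower cube,
$\grad(x_1^2-\varphi)=\zeta$, so $x_1^2-\varphi$ is within $O(\delta)$ of an
affine function in $H^2$. Taking traces on $x_3=0$, we find that $x_1^2$ is
within $O(\delta)$ of an affine function in $L^2((0,1)^2)$. Hence $\delta$
is bounded below.
\end{proof}

\begin{remark}[{\em Scope}]
By equivalence of norms, the preconditioners also apply to matrix valued
coefficients that are comparable to a multiple of the identity on each
cell. We do need the jumps to be resolved by a shape regular partition.
Simplicial meshes that violate~\eqref{eq:quasi} are not covered, and we do
not know whether Theorem~\ref{thm:vertex} holds for $n\ge4$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:decomp} and~\ref{thm:vertex}}
\label{sec:proof}

We first decompose the complex $C$ on the interval, so that all traces are
carried by $Y$. Tensor products then give a decomposition on the cube, which
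is localized with a homotopy acting along the faces. In this section,
constants depend only on $n$ and $\rho$, and $\|\cdot\|$ is the $L^2$ norm
on the interval or the cube.

We need two known results. The first is the stability of linear
prewavelets~\cite{CW,GO}. The $\psi_{j,i}$ form a basis of $H_0^1(0,1)$ with
$\|\psi_{j,i}'\|\simeq2^j\|\psi_{j,i}\|$, and for
$v=\sum c_{j,i}\psi_{j,i}$,
\begin{equation}\label{eq:riesz}
 \|v^{(s)}\|^2\simeq\sum c_{j,i}^2\,\|\psi_{j,i}^{(s)}\|^2,\qquad s=0,1 .
\end{equation}
The second concerns the Legendre--Gauss--Lobatto nodes. Let $\Pi_1$ be
piecewise linear interpolation on $M_p$. Then, uniformly in $p$
(see~\cite{Canuto,PR}),
\begin{equation}\label{eq:lgl}
 \|(\Pi v)^{(s)}\|\simeq\|(\Pi_1v)^{(s)}\|,\qquad s=0,1 .
\end{equation}
Moreover, adjacent intervals between these nodes have uniformly comparable
lengths~\cite{BCD}. So adjacent intervals of $M_p$ have length ratio at most
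some $\rho_1=\rho_1(\rho)$. Summing the differences of consecutive lengths,
we obtain, for any intervals $\tau,\tau'$ of $M_p$,
\begin{equation}\label{eq:slow}
 |\tau'|\le\rho_1\bigl(|\tau|+\dist(\tau,\tau')\bigr).
\end{equation}
For a node $x$ of $M_p$, let $\omega_x$ be the union of the intervals
containing it. We will use the elementary estimates
\begin{equation}\label{eq:interp}
 \|\Pi_1v\|^2\simeq\sum_x|\omega_x|\,|v(x)|^2,\qquad
 \|(\Pi_1v)'\|\le\|v'\| .
\end{equation}

\begin{lemma}[Resolved prewavelets]\label{lem:resolved}
We have $\#\Lambda\lesssim N$. Moreover:
\begin{enumerate}
\item If $v$ is a combination of resolved prewavelets, then its values at
the nodes of $M_p$ can be computed in $O(N)$ operations, and
$\|\Pi_1v\|\lesssim\|v\|$.
\item If the expansion of $t\in H_0^1(0,1)$ contains no resolved prewavelet,
then $\sum_x|\omega_x|^{-1}|t(x)|^2\lesssim\|t'\|^2$.
\end{enumerate}
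\end{lemma}

\begin{proof}
Let $\DD$ be the set of dyadic intervals $D\subset[0,1]$ for which some
interval $\tau$ of $M_p$ satisfies $|\tau|\le|D|$ and
$\dist(\tau,D)\le6|D|$. This set is closed under taking parents. If
$\psi_{j,i}$ is resolved, then $\DD$ contains all dyadic intervals of length
$2^{-j}$ in $J_{j,i}\cap[0,1]$. By~\eqref{eq:slow}, an interval $\tau$ that
meets some $D\in\DD$ has $|\tau|\le8\rho_1|D|$. Therefore
\[
 \#\DD=\sum_{D\in\DD}\sum_\tau\frac{|\tau\cap D|}{|D|}
 \le\sum_\tau\ \sum_{j:\,8\rho_12^{-j}\ge|\tau|}2^j|\tau|\lesssim N ,
\]
and so $\#\Lambda\lesssim N$.

(1) Descend the tree $\DD$. On an interval of length $2^{-j}$, the sum of the
terms of $v$ of level at most $j$ is affine. Its end values are obtained
from those on the parent in $O(1)$ operations. On a child that is not in
$\DD$, no further terms occur. This produces $v$ on a partition with $O(N)$
intervals, which we merge with $M_p$.

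For the estimate, fix a node $x$. Let $j$ be the largest level of a
resolved prewavelet whose support meets $\omega_x$. (If there is none, then
$v(x)=0$.) By~\eqref{eq:slow}, $|\omega_x|\lesssim2^{-j}$. On $\omega_x$,
the function $v$ is piecewise linear on the dyadic grid of size $2^{-j}$.
Hence it is affine on a subinterval of $\omega_x$ that has $x$ as an
endpoint and length $\simeq|\omega_x|$. It follows that
$|\omega_x||v(x)|^2\lesssim\|v\|_{L^2(\omega_x)}^2$, and we sum over $x$.

(2) Let $t_j$ be the part of $t$ of level $j$. It vanishes on $\tau$ unless
$2^{-j}<|\tau|$. By the Cauchy--Schwarz inequality,
\[
 |\tau|^{-2}\|t\|_{L^2(\tau)}^2\lesssim\sum_j4^j\|t_j\|_{L^2(\tau)}^2 .
\]
By~\eqref{eq:riesz}, the sum of the right hand side over $\tau$ is
$\lesssim\|t'\|^2$. To finish, use
$|\tau|^{-1}|t(x)|^2\lesssim|\tau|^{-2}\|t\|^2_{L^2(\tau)}
+\|t'\|^2_{L^2(\tau)}$ for $x\in\tau$.
\end{proof}

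Let $\hat C=Y\oplus\bigoplus_{\lambda\in\Lambda}E_\lambda$ be the external
orthogonal sum of these complexes, each with its $L^2$ norm. Let
$\mathcal R:\hat C\to C$ be the map that adds the components and then
applies $\Pi$.

\begin{lemma}[Decomposition on the interval]\label{lem:1d}
There is a map $\mathcal A=(S,(\mathcal A_\lambda)_\lambda):C\to\hat C$ that
commutes with $d$ and with the reflection of $[0,1]$, such that
$\mathcal R\mathcal A=\id$, and $Su=u$ at both endpoints for all $u\in C^0$.
The norms of $\mathcal A$ and $\mathcal R$ are $O(1)$ in both degrees.
\end{lemma}

\begin{proof}
By~\eqref{eq:lgl}, we may identify each $u\in C^0$ with $\Pi_1u$ and replace
$\Pi$ by $\Pi_1$. Throughout, $s=0,1$.

{\em Step 1.} We bound $\mathcal R$. Let $y\in Y^0$ and let $I$ be an interval
of the layer grid. By~\eqref{eq:slow} and the choice of $L$, the lengths
$|\omega_x|$ with $x\in I$ add up to $O(|I|)$. Since
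$|I|\max_I|y|^2\lesssim\|y\|^2_{L^2(I)}$, \eqref{eq:interp} gives
\begin{equation}\label{eq:PiY}
 \|(\Pi_1y)^{(s)}\|\lesssim\|y^{(s)}\| .
\end{equation}
For a combination $v$ of resolved prewavelets, the same estimate holds by
Lemma~\ref{lem:resolved}(1) and~\eqref{eq:interp}, and
then~\eqref{eq:riesz} applies. The hat functions are fixed by $\Pi_1$, and at
most two of them are nonzero on any interval. Hence $\mathcal R$ is bounded in
both degrees.

{\em Step 2.} Define $Su\in Y^0$ as follows. At $0$ and $1$, it equals $u$. At
any other node of the layer grid, it equals the mean of $u$ over the two
adjacent intervals of that grid. The first and last intervals of $M_p$ have
length at least $2^{-L}$, so
$2^{-L}(|u(0)|^2+|u(1)|^2)\lesssim\|u\|^2$. Hence $\|Su\|\lesssim\|u\|$. Next,
let $I$ be an interval of the layer grid and $I^*$ its union with its
neighbors. Then $|I^*|\simeq|I|$, and the values of $Su$ at the ends of $I$
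differ by at most $|I^*|^{1/2}\|u'\|_{L^2(I^*)}$. Hence
$\|(Su)'\|\lesssim\|u'\|$.

{\em Step 3.} Let $w=u-\Pi_1Su\in H_0^1(0,1)$. By Step 2 and~\eqref{eq:PiY},
$\|w^{(s)}\|\lesssim\|u^{(s)}\|$. Expand $w$ in prewavelets and write
$w=v+t$, where $v$ collects the resolved terms. Put
$r=w-\Pi_1v=\Pi_1t$. Define $\mathcal A_\lambda u$ to be the corresponding
term of $v$ if $\psi_\lambda$ is a prewavelet, and $r(x)\psi_\lambda$ if
$\psi_\lambda$ is the hat function of $x$. Then $\mathcal R\mathcal Au=u$. The
prewavelet terms are controlled in both norms by~\eqref{eq:riesz}. For the
hat functions, Lemma~\ref{lem:resolved} and~\eqref{eq:riesz} give
\[
 \sum_x|\omega_x||r(x)|^2\simeq\|w-\Pi_1v\|^2\lesssim\|w\|^2,\qquad
 \sum_x\frac{|r(x)|^2}{|\omega_x|}\lesssim\|t'\|^2\lesssim\|w'\|^2 .
\]
Thus $\|\mathcal Au\|\lesssim\|u\|$ and $\|d\mathcal Au\|\lesssim\|du\|$.
Since $S1=1$ and $\mathcal A_\lambda1=0$, we may define $\mathcal A$ on $C^1$ by
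$\mathcal A\,du=d\mathcal Au$. Every step commutes with the reflection.
\end{proof}

Next, let $\Pi_Y$ denote nodal interpolation onto $Y^0$, extended to
$1$-forms by $\Pi_Ydv=d\Pi_Yv$. Consider the complex of continuous piecewise
quadratic functions on the layer grid and their derivatives. By scaling each
interval, $\Pi_Y$ is bounded on it in $L^2$, in both degrees, by an absolute
constant. The same is then true of tensor products of $\Pi_Y$ with itself and
with the identity. We denote these by $\Pi_Y$ as well. They commute with $d$
and with traces.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
{\em Step 1.} We first work on the cube. The $L^2$ norm there is the Hilbert
tensor product norm. So, by Lemma~\ref{lem:1d}, $\mathcal A^{\otimes n}$ and
$\mathcal R^{\otimes n}$ have norms $O(1)$, commute with $d$, and satisfy
$\mathcal R^{\otimes n}\mathcal A^{\otimes n}=\id$. The components of
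$\mathcal A^{\otimes n}u$ are indexed by sets $I\subset\{1,\dots,n\}$ and
$\lambda\in\Lambda^I$. The component $u_{I,\lambda}$ is obtained by applying
$\mathcal A_{\lambda_i}$ in each direction $i\in I$ and $S$ in the other
directions. Thus
\begin{equation}\label{eq:tensor}
 u=\Pi\sum_{I,\lambda}u_{I,\lambda},\qquad
 \sum_{I,\lambda}\|u_{I,\lambda}\|^2\lesssim\|u\|^2 .
\end{equation}
We set $T_0u=S^{\otimes n}u$, which is the component with $I=\emptyset$.

For~\eqref{eq:synthesis}, fix a face $f$ of $Q$. The pullbacks of the forms
$v_{f,\lambda}$ are the components of one element of $\hat C^{\otimes n}$, so
\[
 \Bigl\|\Pi\sum_\lambda v_{f,\lambda}\Bigr\|_Q^2
 \lesssim\sum_\lambda\|v_{f,\lambda}\|_Q^2 .
\]
The same applies to $v_0$. Since $Q$ has $3^n$ faces, \eqref{eq:synthesis}
follows.

{\em Step 2.} We localize the components with $I\ne\emptyset$. Let
$i\in I$. Any form $w$ whose $i$th factor lies in $E_{\lambda_i}$ can be
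written as
\[
 w=\psi_{\lambda_i}(x_i)\,w_0+d\psi_{\lambda_i}(x_i)\wedge w_1,
\]
where $w_0$ and $w_1$ are forms in the other variables. Put
$K_iw=\psi_{\lambda_i}(x_i)\,w_1$. Direct computation gives
$dK_i+K_id=\id$. Also $\|K_iw\|\le\|w\|$, because
$\psi_{\lambda_i}\in H_0^1(0,1)$. The average $K_I$ of the $K_i$ over $i\in I$
has the same two properties.

Let $f$ be a face whose set of tangential directions is $I$. Let $\theta_f$ be
the product over $i\notin I$ of $1-x_i$ or $x_i$, according as $x_i=0$ or
$x_i=1$ on $f$. Define
\begin{equation}\label{eq:T}
 T_{f,\lambda}u=\Pi_Y\bigl(\theta_f\,u_{I,\lambda}
 +d\theta_f\wedge K_Iu_{I,\lambda}\bigr),
\end{equation}
where $\Pi_Y$ acts in the directions not in $I$. Then
$\|T_{f,\lambda}u\|\lesssim\|u_{I,\lambda}\|$. The functions $\theta_f$ of
the faces parallel to $f$ sum to one, so the corresponding forms
$T_{f,\lambda}u$ sum to $u_{I,\lambda}$. With~\eqref{eq:tensor}, this
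proves~\eqref{eq:analysis} on the cube. Moreover,
\[
 d(\theta_fw+d\theta_f\wedge K_Iw)
 =\theta_f\,dw+d\theta_f\wedge(w-dK_Iw)
 =\theta_f\,dw+d\theta_f\wedge K_I\,dw ,
\]
so $T_{f,\lambda}$ commutes with $d$.

{\em Step 3.} It remains to check conformity. The construction above makes
sense on a cube of any dimension and respects its symmetries. Let
$T^g_\iota$ denote the resulting operators on a face $g$. We claim that
\begin{equation}\label{eq:trace}
 \trc_gT_0=T_0^g\trc_g,\qquad
 \trc_gT_{f,\lambda}=
 \begin{cases}T^g_{f,\lambda}\trc_g&\text{if }f\subset g,\\
 0&\text{otherwise.}\end{cases}
\end{equation}
By induction on the codimension, it suffices to consider a facet $g$, say
$x_i=0$. The first identity holds because $S$ preserves end values. For the
second, there are three cases. If $i\in I$, the $i$th factor
of~\eqref{eq:T} lies in $E_{\lambda_i}$, so the trace is zero. If $i\notin I$
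and $x_i=1$ on $f$, then $\theta_f$ and $d\theta_f$ have zero trace on $g$.
Finally, let $f\subset g$. Then the factor $S$ in direction $i$ preserves the
trace, $K_I$ and $\Pi_Y$ commute with $\trc_g$, and $\theta_f$ restricts to
the corresponding function on $g$. This proves~\eqref{eq:trace}.

For $u\in V^k$, we define $T_\iota u$ cell by cell, with $T_{f,\lambda}u=0$ on
the cells not containing $f$. By~\eqref{eq:trace}, these forms are conforming.
They have zero trace on $\gm$, and $T_{f,\lambda}u$ has zero trace on the faces
not containing $f$. Hence $T_\iota u\in X_\iota^k$.
\end{proof}

The forms in $X_0^k$ have no factor $E_\lambda$, so they cannot be localized
by~\eqref{eq:T}. We use potentials on the cross sections of the cube instead.
Let $\pi$ be the mean value on $[0,1]$. For a function $v$, define two
primitives
\[
 \kappa v(x)=\int_0^1\bigl(y-1_{y>x}\bigr)v(y)\,dy,\qquad
 \kappa^\circ v(x)=\int_0^xv-x\,\pi v .
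\]
They satisfy $\kappa(v')=v-\pi v$, $(\kappa v)'=v$ and
$(\kappa^\circ v)'=v-\pi v$, and $\kappa^\circ v$ vanishes at both endpoints.
A subscript indicates the variable in which these operators act. We say that
an estimate holds {\em for almost all $v$} if it holds on a subspace whose
codimension is bounded by an absolute constant.

\begin{lemma}[Potentials that respect traces]\label{lem:potential}
For $l=1,2$ there are linear maps $K^{(l)}$ on $Y^{\otimes l}$ that lower the
form degree by one and commute with the symmetries of $[0,1]^l$, such that
\begin{equation}\label{eq:potential}
 \|K^{(l)}v\|\lesssim\|v\|,\qquad\|v-dK^{(l)}v\|\lesssim\|dv\|
 \qquad\text{for almost all }v .
\end{equation}
With $K^{(0)}=0$, they satisfy $\trc_gK^{(l)}=K^{(l-1)}\trc_g$ for every facet
$g$ and all $v$.
\end{lemma}

\begin{proof}
On $0$-forms we take $K^{(l)}=0$, and~\eqref{eq:potential} holds for functions of
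mean zero. Put $K^{(1)}(v\,dx)=\kappa^\circ v$. For $2$-forms on the square, put
\[
 K^{(2)}(v\,dx_1\wedge dx_2)=(\kappa_1^\circ v)\,dx_2
 -(\kappa^\circ_2\pi_1v)\,dx_1 .
\]
Both have zero trace and invert $d$ when $v$ has mean zero.

Now let $v=v_1dx_1+v_2dx_2$ and $b=\partial_1v_2-\partial_2v_1$. Define two
functions in $Y^0\otimes Y^0$ by
\[
 \varphi_1=\kappa_1v_1+\pi_1\kappa_2v_2,\qquad
 \varphi_2=\kappa_2v_2+\pi_2\kappa_1v_1 .
\]
Then $\|\varphi_i\|\lesssim\|v\|$, and
\[
 v-d\varphi_1=(\kappa_1b)\,dx_2,\qquad v-d\varphi_2=-(\kappa_2b)\,dx_1,\qquad
 e:=\varphi_1-\varphi_2=-\kappa_1\kappa_2b .
\]
In particular $\|de\|\lesssim\|b\|$, and the kernel of $\kappa$ shows that
$|e(x)-e(y)|\lesssim|x-y|^{1/2}\|b\|$.

Consider the subspace, of codimension at most $8$, on which $\varphi_1$ and
$\varphi_2$ vanish at the four corners. For $v$ in this subspace, $\varphi_1$
equals $K^{(1)}\trc_gv$ on each horizontal side $g$, since it is a primitive of
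$\trc_gv$ that vanishes at both ends. The same holds for $\varphi_2$ on the
vertical sides. Let $\delta_i=\min(x_i,1-x_i)$ and $\delta=\delta_1+\delta_2$.
Let $\chi\in Y^0\otimes Y^0$ interpolate $\delta_1/\delta$, with the value $1/2$
at the corners. Then $0\le\chi\le1$ and $|d\chi|\lesssim1/\delta$. Indeed,
$\delta$ varies by a bounded factor on each grid rectangle not containing a
corner, while the four remaining rectangles are squares of side $2^{-L}$. Set
\[
 K^{(2)}v=\varphi_2+\Pi_Y(\chi e).
\]
Since $e$ vanishes at the corners, this function equals $\varphi_1$ on the
horizontal sides and $\varphi_2$ on the vertical sides. Clearly
$\|K^{(2)}v\|\lesssim\|v\|$. Furthermore, $|e|\lesssim\delta^{1/2}\|b\|$ and
$\delta^{-1}$ is integrable on the square. Hence
\[
 \|v-dK^{(2)}v\|\lesssim\|v-d\varphi_2\|+\|de\|+\|e/\delta\|\lesssim\|b\| .
\]
On a complement of the subspace, let $K^{(2)}v$ have the boundary values
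$K^{(1)}\trc_gv$ and vanish at the interior nodes.

Finally, we average $K^{(2)}$ over the symmetries of the square. This preserves
the trace identity, and~\eqref{eq:potential} holds on the intersection of
finitely many subspaces of bounded codimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We work on the cube and fix a direction $i$. Write a form as
$v=v'+dx_i\wedge v''$, where $v'$ and $v''$ do not contain $dx_i$. Put
$\bar\kappa_iv=\kappa_iv''$ and $\bar\pi_iv=\pi_iv'$. We regard
$\bar\pi_iv$ both as a form on the cross section and as a form on the cube that
is constant in $x_i$. Then $\bar\pi_i$ commutes with $d$, and
$d\bar\kappa_i+\bar\kappa_id=\id-\bar\pi_i$. Define
\[
 U_i=\bar\kappa_i+K^{(n-1)}\bar\pi_i .
\]
Since $v-dU_iv=\bar\kappa_i\,dv+(\id-dK^{(n-1)})\bar\pi_iv$,
Lemma~\ref{lem:potential} gives
\[
 \|U_iv\|\lesssim\|v\|,\qquad\|v-dU_iv\|\lesssim\|dv\|
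 \qquad\text{for almost all }v .
\]
With $\theta_i^0=1-x_i$ and $\theta_i^1=x_i$, set
\[
 \Theta_i^\epsilon v=\Pi_Y\bigl(\theta_i^\epsilon v
 +d\theta_i^\epsilon\wedge U_iv\bigr),\qquad\epsilon=0,1 .
\]
Then $\Theta_i^0+\Theta_i^1=\id$, and
$d\Theta_i^\epsilon v=\Pi_Y(\theta_i^\epsilon\,dv
+d\theta_i^\epsilon\wedge(v-dU_iv))$. Hence
\begin{equation}\label{eq:factor}
 \|\Theta_i^\epsilon v\|\lesssim\|v\|,\qquad
 \|d\Theta_i^\epsilon v\|\lesssim\|dv\|\qquad\text{for almost all }v .
\end{equation}

For a vertex $z=(\epsilon_1,\dots,\epsilon_n)$, let $\Theta_z$ be the average of
the $n!$ products of $\Theta_1^{\epsilon_1},\dots,\Theta_n^{\epsilon_n}$, taken
in all orders. Then $\sum_z\Theta_z=\id$. Preimages under linear maps do not
increase codimension. Therefore, applying~\eqref{eq:factor} to each factor of
each product, we obtain~\eqref{eq:vertex} on a subspace $\ZZ$ of bounded
codimension.

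It remains to examine the traces on a facet $g$, given by $x_l=\epsilon$. The
form $d\theta_l^0=-d\theta_l^1$ has zero trace on $g$. Hence
$\trc_g\Theta_l^\epsilon=\trc_g$ and $\trc_g\Theta_l^{1-\epsilon}=0$. For
$i\ne l$, Lemma~\ref{lem:potential} shows that $\trc_g$ intertwines $U_i$ with
the operator defined on $g$ by the same formula, and so the same is true of
$\Theta_i^0$ and $\Theta_i^1$. Deleting $l$ from a uniformly distributed
ordering leaves a uniformly distributed ordering. Thus
$\trc_g\Theta_z=\Theta_z^g\trc_g$ if $z\in g$, and $\trc_g\Theta_z=0$
otherwise. By induction, this holds for every face $g$. The construction also
respects the symmetries of the cube. As in Step~3 of the previous proof, the
cellwise operators therefore combine to maps $\Theta_z:X_0^k\to X_z^k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW} D.~N. Arnold, R.~S. Falk and R.~Winther, Multigrid in
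$H(\dive)$ and $H(\curl)$, Numer. Math. 85 (2000).

\bibitem{AV} O.~Axelsson and P.~S. Vassilevski, Algebraic multilevel
preconditioning methods I, Numer. Math. 56 (1989).

\bibitem{BDNT} N.~Bootland, V.~Dolean, F.~Nataf and P.-H. Tournier, A robust
and adaptive GenEO-type domain decomposition preconditioner for $H(\curl)$
problems in general non-convex three-dimensional geometries, preprint (2023).

\bibitem{BCCD} K.~Brix, M.~Campos Pinto, C.~Canuto and W.~Dahmen, Multilevel
preconditioning of discontinuous Galerkin spectral element methods, Part I,
IMA J. Numer. Anal. 35 (2015).

\bibitem{BCD} K.~Brix, C.~Canuto and W.~Dahmen, Nested dyadic grids associated
with Legendre--Gauss--Lobatto grids, Numer. Math. 131 (2015).

\bibitem{Canuto} C.~Canuto, Stabilization of spectral methods by finite element
bubble functions, Comput. Methods Appl. Mech. Engrg. 116 (1994).

\bibitem{CW} C.~K. Chui and J.-Z. Wang, On compactly supported spline wavelets
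and a duality principle, Trans. Amer. Math. Soc. 330 (1992).

\bibitem{DW} C.~R. Dohrmann and O.~B. Widlund, A BDDC algorithm with deluxe
scaling for three-dimensional $H(\curl)$ problems, Comm. Pure Appl. Math. 69
(2016).

\bibitem{FW} R.~S. Falk and R.~Winther, Local space-preserving decompositions
for the bubble transform, arXiv:2312.13161.

\bibitem{GQ} J.~Gopalakrishnan and W.~Qiu, Partial expansion of a Lipschitz
domain and some applications, Front. Math. China 7 (2012).

\bibitem{GO} M.~Griebel and P.~Oswald, Tensor product type subspace splittings
and multilevel iterative methods for anisotropic problems, Adv. Comput. Math. 4
(1995).

\bibitem{Hiptmair} R.~Hiptmair, Multigrid method for Maxwell's equations, SIAM
J. Numer. Anal. 36 (1998).

\bibitem{HX} R.~Hiptmair and J.~Xu, Nodal auxiliary space preconditioning in
$H(\curl)$ and $H(\dive)$ spaces, SIAM J. Numer. Anal. 45 (2007).

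\bibitem{Hu} Q.~Hu, Convergence of the Hiptmair--Xu preconditioner for
$H(\curl)$-elliptic problems with jump coefficients, parts (i) and (ii), SIAM J.
Numer. Anal. 59 (2021) and 61 (2023).

\bibitem{Lemarie} P.~G. Lemari\'e-Rieusset, Analyses multi-r\'esolutions non
orthogonales, commutation entre projecteurs et d\'erivation et ondelettes
vecteurs \`a divergence nulle, Rev. Mat. Iberoamericana 8 (1992).

\bibitem{Nep} S.~V. Nepomnyaschikh, Mesh theorems on traces, normalizations of
function traces and their inversion, Soviet J. Numer. Anal. Math. Modelling 6
(1991).

\bibitem{PR} S.~V. Parter and E.~E. Rothman, Preconditioning Legendre spectral
collocation approximations to elliptic problems, SIAM J. Numer. Anal. 32 (1995).

\bibitem{PZ} J.~E. Pasciak and J.~Zhao, Overlapping Schwarz methods in
$H(\curl)$ on polyhedral domains, J. Numer. Math. 10 (2002).

\bibitem{PKD} W.~Pazner, T.~Kolev and C.~R. Dohrmann, Low-order preconditioning
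for the high-order finite element de Rham complex, SIAM J. Sci. Comput. 45
(2023).

\bibitem{SVZ} R.~Scheichl, P.~S. Vassilevski and L.~T. Zikatanov, Multilevel
methods for elliptic problems with highly varying coefficients on nonaligned
coarse grids, SIAM J. Numer. Anal. 50 (2012).

\bibitem{GenEO} N.~Spillane, V.~Dolean, P.~Hauret, F.~Nataf, C.~Pechstein and
R.~Scheichl, Abstract robust coarse spaces for systems of PDEs via generalized
eigenproblems in the overlaps, Numer. Math. 126 (2014).

\bibitem{Tomar} S.~K. Tomar, Robust algebraic multilevel preconditioning in
$H(\curl)$ and $H(\dive)$, Comput. Math. Appl. 66 (2013).

\bibitem{Toselli} A.~Toselli, Dual-primal FETI algorithms for edge
finite-element approximations in 3D, IMA J. Numer. Anal. 26 (2006).

\bibitem{Xu} J.~Xu, The auxiliary space method and optimal multigrid
preconditioning techniques for unstructured grids, Computing 56 (1996).

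\end{thebibliography}

\end{document}
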